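\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\def\A{\mathrm{A}}
\def\Sy{\mathrm{S}}
\def\M{\mathrm{M}}
\def\PSL{\mathrm{PSL}}
\def\PSp{\mathrm{PSp}}
\def\PSU{\mathrm{PSU}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Cay{\mathrm{Cay}}
\def\Cos{\mathrm{Cos}}
\def\soc{\mathrm{soc}}
\def\mz{{\mathbb Z}}
\def\mf{{\mathbb F}}
\numberwithin{equation}{section}

\begin{document}
\title{Edge-transitive Cayley graphs on non-abelian simple groups\\ of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$. For prime $d$, it is known that only finitely many non-abelian simple groups have a connected non-normal edge-transitive Cayley graph of valency $d$. For composite $d$ the vertex stabilizers are unbounded, and infinite families of groups of Lie type have remained undecided even for $d=4$. We prove that the number of non-alternating simple groups having such a graph is finite if and only if $d$ is square-free or $d=4$. For the two smallest valencies we obtain exact answers. A non-abelian simple group has a connected non-normal tetravalent Cayley graph that is edge-transitive but not $2$-arc-transitive if and only if it is $\mathrm{A}_{2^m-1}$ with $m\geq 3$. It has a connected non-normal cubic Cayley graph, edge-transitive or not, if and only if it is $\mathrm{A}_{47}$ or $\mathrm{A}_{2^m-1}$ with $m\geq 4$.
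\end{abstract}

\section{Introduction}

All groups and graphs in this paper are finite, and graphs are simple and undirected. We write $V(\Gamma)$ and $\Aut(\Gamma)$ for the vertex set and the automorphism group of a graph $\Gamma$. An \emph{arc} is an ordered edge, and a \emph{$2$-arc} is an ordered path of length $2$. A subgroup $X$ of $\Aut(\Gamma)$ is \emph{vertex-}, \emph{edge-}, \emph{arc-} or \emph{$2$-arc-transitive} if it is transitive on the corresponding objects, and the same words are applied to $\Gamma$ when $X=\Aut(\Gamma)$. A permutation group with trivial point stabilizers is \emph{semiregular}, and it is \emph{regular} if it is also transitive.

Given a group $G$ and an inverse-closed subset $S$ of $G\setminus\{1\}$, the \emph{Cayley graph} $\Gamma=\Cay(G,S)$ has vertex set $G$ and edges $\{g,sg\}$ for $g\in G$ and $s\in S$. We identify $G$ with the regular subgroup of $\Aut(\Gamma)$ formed by the right multiplications, and call $\Gamma$ \emph{normal} if $G\unlhd\Aut(\Gamma)$. In that case $\Aut(\Gamma)=G\rtimes\Aut(G,S)$ by Godsil~\cite{Godsil}, where $\Aut(G,S)$ is the stabilizer of $S$ in $\Aut(G)$. Since the work of Fang, Praeger and Wang~\cite{FPW}, a basic problem has been to decide which non-abelian simple groups have a connected non-normal edge-transitive Cayley graph of a given valency $d$. In the following discussion, $\Gamma$ is a connected non-normal Cayley graph on a non-abelian simple group $G$.

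Let $d=3$. If $\Gamma$ is edge-transitive, then $G=\A_{47}$ by Xu \emph{et al.}~\cite{XFWX1,XFWX2}. Otherwise, by a theorem of Fang \emph{et al.}~\cite{FLWX} from 2002 and a later refinement (see \cite[Theorem~1.1]{CXZ}), either $G=\A_{2^m-1}$ with $m\geq3$, or $G$ lies in one of several infinite families of Lie type in characteristic $2$. Chen, Xia and Zhou~\cite{CXZ} found examples on $\A_{2^m-1}$ for all $m\geq4$, which left $\A_7$ and the groups of Lie type open.

Let $d=4$ and let $\Gamma$ be edge-transitive. In 2004, Fang, Li and Xu~\cite{FLX} gave a list of candidates for $G$. It contains $\A_{2^m-1}$ and infinite families of linear, unitary, symplectic and exceptional groups in characteristic $2$. Du and Feng~\cite{DF} reduced the $2$-arc-transitive case to seven groups. Xia~\cite{Xia} constructed examples on $\A_{2^m-1}$ for $m\geq7$, and asked which of the candidates really occur \cite[Problem~2.4]{Xia}.

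Let $d$ be an odd prime and let $\Gamma$ be edge-transitive, and hence arc-transitive. Fang, Ma and Wang~\cite{FMW} proved that there are only finitely many possibilities for $G$; see also \cite{LL,LM}. Explicit lists were obtained by Du \emph{et al.}~\cite{DFZ} for $d=5$, and by Zhang \emph{et al.}~\cite{ZFYW} for $d=7$:

\begin{theorem}[{\cite[Theorem~1.2]{ZFYW}}]\label{th:seven}
Let $\Gamma$ be a connected non-normal arc-transitive Cayley graph of valency $7$ on a non-abelian simple group $G$. Then $G<T\unlhd\Aut(\Gamma)$ with $(T,G)=(\A_n,\A_{n-1})$, where $n$ is one of fifteen explicitly given divisors of $2^{24}\cdot3^4\cdot5^2\cdot7$.
\end{theorem}

In contrast, infinitely many groups $\PSL(2,q)$ have non-normal edge-transitive Cayley graphs of valency $8$, see \cite{ZFYZ}. Our main result determines, for every valency, which of these two kinds of behaviour occurs.

\begin{theorem}\label{th:main}
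Let $d\geq3$ be an integer.
\begin{enumerate}[\rm (1)]
\item If $d$ is square-free or $d=4$, then there is a constant $c(d)$ with the following property. Let $\Gamma$ be a connected edge-transitive Cayley graph of valency $d$ on a non-abelian simple group $G$ with $|G|>c(d)$. Then either $\Gamma$ is normal, or $G\cong\A_{n-1}$, where $\A_n$ is a composition factor of $\Aut(\Gamma)$ and no prime divisor of $n$ exceeds $d$.
\item For every other $d$ and every prime $\ell\equiv1\pmod{2d}$, the group $\PSL(2,\ell)$ has a connected non-normal arc-transitive Cayley graph of valency $d$.
\end{enumerate}
\end{theorem}

We do not compute $c(d)$, or decide which $n$ occur, for general $d$. For valencies $4$ and $3$ we prove the following results, with no restriction on $|G|$.

\begin{theorem}\label{th:four}
A non-abelian simple group $G$ has a connected non-normal tetravalent Cayley graph that is edge-transitive but not $2$-arc-transitive if and only if $G\cong\A_{2^m-1}$ with $m\geq3$. For every such graph $\Gamma$ we have $G<T\unlhd\Aut(\Gamma)$ with $T\cong\A_{2^m}$.
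\end{theorem}

\begin{theorem}\label{th:three}
A non-abelian simple group $G$ has a connected non-normal cubic Cayley graph if and only if $G\cong\A_{n-1}$, where $n=48$ or $n=2^m$ with $m\geq4$. For every such graph $\Gamma$ we have $G<T\unlhd\Aut(\Gamma)$ with $T\cong\A_n$.
\end{theorem}

Together with \cite{DF}, Theorem~\ref{th:four} settles Xia's problem for all the infinite families, and shows that no group of Lie type occurs. Theorem~\ref{th:three} completes the classification begun in \cite{FLWX}.

Our strategy is that of \cite{ZFYW}, which develops \cite{DF,DFZ}. One shows that $G$ centralizes the radical by examining its action on chief factors, identifies the simple group above the radical, and then uses the Schur multiplier. A chief factor $V$ that is not centralized by $G$ is a $G$-module whose order divides that of a vertex stabilizer. In \cite{ZFYW} such a module is excluded by means of the finite list of stabilizers for valency $7$. No finite list exists in our situation, and the natural modules of classical groups cannot be excluded by comparing $|V|$ with $|G|$. The new tool is Lemma~\ref{lm:module}, which uses connectivity to show that the stabilizer is too small for such a module to exist.

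\section{Preliminaries}

For a prime $p$, let $n_p$ be the $p$-part of an integer $n$. We often use the fact that $p^n\nmid n!$ for $n\geq1$. For a group $X$ and a set $\pi$ of primes, $O_\pi(X)$ is the largest normal $\pi$-subgroup, $F(X)$ is the Fitting subgroup and $\soc(X)$ is the socle. A \emph{component} of $X$ is a quasisimple subnormal subgroup. Distinct components commute, and if $X$ has no component then $C_X(F(X))\leq F(X)$. We write $G\lesssim X$ if $G$ embeds in $X$. The \emph{rank} of a group of Lie type means its untwisted rank.

We use three standard facts about non-abelian simple groups. Each contains $\mz_2^2$; each has a solvable outer automorphism group (Schreier's conjecture); and for a finite set $\pi$, only finitely many are $\pi$-groups. The next observation goes back to \cite{FPW}.

\begin{proposition}\label{pro:oneprime}
If $G$ is a non-abelian simple group of sufficiently large order, then there is at most one prime $p$ such that $G\lesssim\GL(n,p)$ and $p^n\bigm||G|$ for some $n$.
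\end{proposition}

\begin{proof}
If $G=\A_m$ with $m\geq9$, then $n\geq m-2$ by \cite[5.3.7]{KL}, and $p^{m-2}\mid m!$ forces $p=2$. Let $G$ be of Lie type and rank $r$ over $\mf_q$, with $p\nmid q$. The Landazuri--Seitz bounds \cite[5.3.9]{KL} give $n\geq c_1q^{r/2}$, whereas $n\leq\log_2|G|\leq c_2r^2\log_2q$, for absolute constants $c_1,c_2>0$. This bounds $q$ and $r$.
\end{proof}

\begin{proposition}[{\cite[Theorem~1]{Gur}}]\label{pro:Gur}
Let $U$ be a proper subgroup of prime power index $p^a$ in a non-abelian simple group $T$. Then one of the following holds:
\begin{enumerate}[\rm (1)]
\item $(T,U)=(\A_n,\A_{n-1})$ with $n=p^a$;
\item $T=\PSL(n,q)$, $U$ is the stabilizer of a $1$-space or a hyperplane, and $p^a=(q^n-1)/(q-1)$;
\item $(T,p^a)=(\PSL(2,11),11)$, $(\M_{11},11)$, $(\M_{23},23)$ or $(\PSU(4,2),27)$.
\end{enumerate}
\end{proposition}

In particular, if $a=1$ then $p\nmid|\Out(T)|$. Indeed, in case (2) every prime divisor of $|\Out(T)|$ is at most $q$.

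\begin{proposition}[{\cite[Corollary~5 and Table~10.7]{LPS}}]\label{pro:LPS}
Let $G<T$ be non-abelian simple groups whose orders have the same prime divisors, where $T$ is of Lie type and of sufficiently large rank $r$. Then $(T,G)$ is one of
\[
(\PSp(2r,q),\Omega^-(2r,q)),\quad(\Omega(2r+1,q),\Omega^-(2r,q)),\quad(\mathrm{P}\Omega^+(2r,q),\Omega(2r-1,q)).
\]
In each case the odd part of $q^r-1$ divides $|T:G|$.
\end{proposition}

\begin{proposition}[\cite{BGT,PS}]\label{pro:product}
For each $r$ there is $\varepsilon>0$ such that every generating set $B$ of a simple group $T$ of Lie type and rank at most $r$ satisfies $B^3=T$ or $|B^3|\geq|B|^{1+\varepsilon}$.
\end{proposition}

The five parts of the next proposition are taken from \cite{PrS}, \cite[Theorem~3.3E]{DM}, \cite[Theorem~5.2A]{DM}, \cite[p.~328]{Scott} and \cite[Proposition~2.4]{DF}, respectively.

\begin{proposition}\label{pro:perm}
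\begin{enumerate}[\rm (1)]
\item A primitive group of degree $n$ not containing $\A_n$ has order less than $4^n$.
\item A primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $\A_n$.
\item For $n\geq10$, a proper subgroup of $\A_n$ of index less than $\binom n2$ is a point stabilizer.
\item Let $S$ be non-abelian simple. A subgroup of $S^I$ projecting onto every factor is a direct product of full diagonal subgroups of the groups $S^J$, where $J$ runs over a partition of $I$.
\item For $n\geq8$, the only proper perfect central extension of $\A_n$ is the double cover $2.\A_n$, and its subgroups of index $n$ are isomorphic to the perfect group $2.\A_{n-1}$.
\end{enumerate}
\end{proposition}

We also need three results on Cayley graphs of small valency.

\begin{proposition}\label{pro:known}
Let $G$ be a non-abelian simple group.
\begin{enumerate}[\rm (1)]
\item {\rm(\cite{XFWX1,XFWX2})} $G$ has a connected non-normal arc-transitive cubic Cayley graph if and only if $G\cong\A_{47}$, and every such graph has automorphism group $\A_{48}$.
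\item {\rm(\cite[Theorem~1.3]{CXZ})} For $m\geq4$, the group $\A_{2^m-1}$ has a connected cubic Cayley graph with automorphism group $\A_{2^m}$.
\item {\rm(\cite[Theorem~1.1]{DF})} If $G$ has a connected non-normal $2$-arc-transitive tetravalent Cayley graph, then $G\cong\M_{11}$ or $\A_{n-1}$ with $n\in\{24,36,72,144,432,11664\}$.
\end{enumerate}
\end{proposition}

Let $H$ be a core-free subgroup of $X$, and let $D\subseteq X\setminus H$ be an inverse-closed union of double cosets of $H$. The \emph{coset graph} $\Cos(X,H,D)$ has the right cosets of $H$ as vertices, with $Hx$ adjacent to $Hy$ when $yx^{-1}\in D$. It has valency $|D|/|H|$, and it is connected if and only if $X=\langle H,D\rangle$.

Now let $X$ be a vertex-transitive group of automorphisms of a connected graph $\Gamma$, and let $v\in V(\Gamma)$. By connectivity, every prime divisor of $|X_v|$ divides the order of the group induced by $X_v$ on the neighbourhood $\Gamma(v)$. If $N\unlhd X$ is intransitive, the \emph{normal quotient} $\Gamma_N$ has the $N$-orbits as vertices, two orbits being adjacent when an edge of $\Gamma$ joins them. It is connected, and its valency is at most that of $\Gamma$.

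Suppose that $X$ is also edge-transitive. Then $X=\langle X_v,x\rangle$ for any $x\in X$ with $v^x\in\Gamma(v)$. For $N\unlhd X$ and an arc $(v,w)$, set
\[
\delta(N)=|N_v:N_{vw}|.
\]
Since $|N_v|=|N_w|$, this number does not depend on the arc. Note that $\delta(X)$ is the valency or half of it, and that $\delta(N)=1$ if and only if $N$ is semiregular.

\begin{proposition}\label{pro:quotient}
In this situation $\delta(N)$ divides $\delta(X)$. If $N$ is intransitive, then the group $\overline X$ induced by $X$ on $\Gamma_N$ is vertex- and edge-transitive, and $\delta(\overline X)$ divides $\delta(X)/\delta(N)$.
\end{proposition}

\begin{proof}
We have $|X_vN:X_{vw}N|=\delta(X)/\delta(N)$. Let $N$ be intransitive. By connectivity and edge-transitivity, the orbits $\alpha=v^N$ and $\beta=w^N$ are distinct. The result follows since $X_\alpha=X_vN$ and $X_{\alpha\beta}\geq X_{vw}N$.
\end{proof}

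\section{Proof of Theorems~\ref{th:four} and \ref{th:three}}

We begin with two lemmas that are used in the proofs of all three theorems.

\begin{lemma}\label{lm:closure}
Let $\pi$ be a set of primes. Let $G$ be a non-abelian simple subgroup of $X$ such that $|X:G|$ is a $\pi$-number and $|G|$ is not. Set $Y=\langle G^X\rangle$, $K=O_\pi(Y)$ and $T=Y/K$.
\begin{enumerate}[\rm (1)]
\item $Y=\langle G^Y\rangle$. Thus $Y$ is perfect, and $G$ is faithful in every non-trivial action of $Y$.
\item $K\cap G=1$, and $K$ contains every proper normal subgroup of $Y$. The group $T$ is simple, and it is the only composition factor of $X$ that is not a $\pi$-group.
\item If $T\cong G$, then $Y=K\rtimes G$ and $K=[K,G]$.
\item No quotient of $Y$ has a quasisimple normal $\pi$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $\ell\notin\pi$ dividing $|G|$. Then $G$ is generated by its $\ell$-elements and contains a Sylow $\ell$-subgroup of $Y$. Hence $\langle G^Y\rangle$ contains all $\ell$-elements of $Y$, and so all $X$-conjugates of $G$. This proves (1). A proper normal subgroup of $Y$ therefore meets $G$ trivially, so its order divides $|X:G|$. As $X/Y$ is a $\pi$-group, (2) follows. In (3) we have $Y=KG$ and $[K,G]G\unlhd Y$, whence $[K,G]=K$ by (1). Finally, suppose that $E$ is a subgroup as in (4). By Schreier's conjecture, the perfect group $Y$ induces exactly the inner automorphisms on $E/Z(E)$. Then $Y$ has a non-trivial $\pi$-quotient, contrary to (2).
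\end{proof}

For a prime $p$, call a subgroup $H$ of $X$ \emph{$p$-linked} if $H$ is core-free in $X$ and there is $x\in X$ with
\[
X=\langle N_X(H),x\rangle\quad\mbox{and}\quad|H:H\cap H^x|=p.
\]
As in the amalgam method, the next proof follows a subgroup along a path of conjugates until it leaves one of them.

\begin{lemma}\label{lm:module}
Let $H$ be $p$-linked in $X$ with $O_p(H)\neq1$, and let $V$ be an irreducible $\mf_pX$-module on which $H$ acts faithfully. Then every $p$-subgroup $L$ of $H$ satisfies
\[
|L|\leq|V:C_V(L)|\quad\mbox{and}\quad|L|\leq|[V,L]|.
\]
In particular, $|H|_p<|V|$.
\end{lemma}

\begin{proof}
Form a graph on the conjugates of $H$, with edges $\{H^g,H^{xg}\}$ for $g\in X$. It is connected because $X=\langle N_X(H),x\rangle$. For a conjugate $A$ of $H$, let $W(A)$ be the sum of the subspaces $C_V(P)$ over all Sylow $p$-subgroups $P$ of $A$. Then $0\neq W(H)\leq C_V(O_p(H))\neq V$. The subspace $W(H)$ is invariant under $N_X(H)$, so by irreducibility it is not invariant under $x$. Thus $W(A)\neq W(B)$ whenever $A$ and $B$ are adjacent.

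We prove the first inequality by induction on $|L|$. Let $L\neq1$. Since $H$ is core-free, there are adjacent conjugates $A$ and $B$ with $L\leq A$ and $L\nleq B$. Set $D=A\cap B$, which has index $p$ in both $A$ and $B$, and set $L_0=L\cap D$. Let $P$ be a Sylow $p$-subgroup of $A$ containing $L$. The $p$-group $L$ acts non-trivially, and hence transitively, on the $p$ cosets of $D$ in $A$. Therefore
\[
|L:L_0|=p,\qquad P=L(P\cap D),\qquad A=PD.
\]

Suppose $C_V(L_0)=C_V(L)$. Then $C_V(P\cap D)\leq C_V(L_0)=C_V(L)$, and so $C_V(P\cap D)=C_V(P)$. Let $Q$ be a Sylow $p$-subgroup of $B$ containing $P\cap D$. Then $C_V(Q)\leq C_V(P)$, and equality holds because $P$ and $Q$ are conjugate in $X$. Also $B=QD$, as $Q$ and $D$ have coprime indices in $B$. It follows that
\[
W(A)=\sum_{g\in D}C_V(P)^g=\sum_{g\in D}C_V(Q)^g=W(B),
\]
a contradiction. Thus $C_V(L)<C_V(L_0)$, and by induction
\begin{equation}\label{eq:step}
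|L|=p|L_0|\leq p\,|V:C_V(L_0)|\leq|V:C_V(L)|.
\end{equation}
The second inequality is the first one for the dual module. The last assertion holds since $C_V(L)\neq0$.
\end{proof}

For valency $4$ we need to gain one more factor of $2$.

\begin{lemma}\label{lm:quarter}
In Lemma~\ref{lm:module}, let $p=2$ and let $H$ be a $2$-group of order at least $4$. Then $|H|\leq|V|/4$.
\end{lemma}

\begin{proof}
Suppose not. Then $|H|=|V|/2$ and $|C_V(H)|=2$ by Lemma~\ref{lm:module}. Call $L\leq H$ \emph{tight} if $|L|=|V:C_V(L)|$, so that $H$ is tight. By \eqref{eq:step}, if $L\neq1$ is tight then so is $L_0$. For $L=H$ we may take $L_0$ to be $D=H\cap H^x$, which is non-trivial. Hence $D$ has a tight subgroup of order $2$, that is, $D$ contains a transvection of $V$.

Let $\mathcal T$ be the set of transvections in $H$. By Lemma~\ref{lm:module}, any two of them generate a group of order at most $4$. Thus $\langle\mathcal T\rangle$ is elementary abelian, with a basis $t_1,\ldots,t_k\in\mathcal T$. Write $t_i:w\mapsto w+f_i(w)c_i$, with $c_i\in V$ and $f_i\in V^*$. The two inequalities of Lemma~\ref{lm:module} for $L=\langle\mathcal T\rangle$ show that the $f_i$ are linearly independent, and that the $c_i$ are too. Since the $t_i$ commute, $f_i(c_j)=0$ for all $i,j$. If $t$ is a product of $j$ distinct elements $t_i$, then $t-1$ therefore has rank $j$. Hence $\mathcal T=\{t_1,\ldots,t_k\}$.

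Now $H$ permutes the independent vectors $c_1,\ldots,c_k$, and fixes the sum over each orbit. As $|C_V(H)|=2$, the set $\mathcal T$ is a single conjugacy class of $H$. Since $D\unlhd H$ meets $\mathcal T$, we get $\mathcal T\subseteq D\leq H^x$, and so $\mathcal T=\mathcal T^x$. Then $\langle\mathcal T\rangle$ is normal in $\langle N_X(H),x\rangle=X$, although $H$ is core-free.
\end{proof}

\begin{lemma}\label{lm:small}
Let $\Gamma$ be a connected graph and $G\leq X\leq\Aut(\Gamma)$, where $G$ is non-abelian simple and vertex-transitive. Assume that either
\begin{enumerate}[\rm (a)]
\item $\Gamma$ is cubic and $X$ is not arc-transitive, or
\item $\Gamma$ is tetravalent and $X$ is edge-transitive but not $2$-arc-transitive.
\end{enumerate}
Set $Y=\langle G^X\rangle$. Then $Y=G$, or $(Y,G)\cong(\A_{2^m},\A_{2^m-1})$ with $m\geq4$ in case {\rm(a)} and $m\geq3$ in case {\rm(b)}.
\end{lemma}

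\begin{proof}
Let $v\in V(\Gamma)$. We may assume $X_v\neq1$. In both cases $X_v$ induces a non-trivial $2$-group on $\Gamma(v)$, so $X_v$ is a $2$-group. Choose $H\leq X_v$ and $x,y\in X$ as follows.

In case (a), $X_v$ has orbits $\{u\}$ and $\{w,w'\}$ on $\Gamma(v)$. The two orbits of $X$ on arcs have different sizes, so each is closed under reversal. Let $H=X_v=X_u$, let $x$ interchange $v$ and $w$, and let $y$ interchange $v$ and $u$.

In case (b) with $X$ not arc-transitive, let $H=X_v$, let $x$ map $v$ to a neighbour, and let $y=1$.

In case (b) with $X$ arc-transitive, $X_v$ has a block $\{w,w'\}$ on $\Gamma(v)$. Let $H$ be the stabilizer of this block in $X_v$, let $x$ interchange $v$ and $w$, and let $y\in X_v\setminus H$. Here $H\cap H^x=X_{vw}$.

In every case
\begin{equation}\label{eq:gen}
X=\langle H,x,y\rangle,\quad H^y=H,\quad y^2\in H,\quad|H:H\cap H^x|=2,\quad|X_v:H|\leq2,
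\end{equation}
and either $x^2\in H$ or $y=1$. In particular, $H$ is $2$-linked in $X$.

\medskip
\noindent{\bf Claim:} If $N\unlhd X$ and $G\nleq N$, then $H\cap N=1$.

Suppose $H\cap N\neq1$. This subgroup is normalized by $H$ and $y$, and hence not by $x$. So $H\cap N\neq H^x\cap N$, and as these groups have equal order, $H\cap N\nleq H^x$. Thus $H=(H\cap H^x)(H\cap N)\leq H^xN$, which gives $HN\unlhd X$. The group $X/HN$ is cyclic or generated by two involutions. Hence $X/N$ is solvable and $G\leq N$. The claim follows.

\medskip
Since $X=GX_v$, Lemma~\ref{lm:closure} applies with $\pi=\{2\}$. Let $K=O_2(Y)$ and $T=Y/K$. Suppose that $G$ acts non-trivially on a chief factor $V$ of $X$ in $K$. By the claim with $N=C_X(V)$, the group $H$ is faithful on $V$. Moreover,
\[
8\leq|V|\leq|K|\leq|X:G|\leq|X_v|\leq2|H|,
\]
contrary to Lemma~\ref{lm:quarter}. So $G$ centralizes all these chief factors. It therefore induces a $2$-group on $K$, and hence centralizes $K$. By Lemma~\ref{lm:closure}(1), $K\leq Z(Y)$.

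If $T\cong G$, then $K=[K,G]=1$ and $Y=G$. Otherwise Proposition~\ref{pro:Gur} gives $(T,G)\cong(\A_{2^m},\A_{2^m-1})$ with $m\geq3$. The subgroup $K\times G$ has index $2^m$ in $Y$, so $K=1$ by Proposition~\ref{pro:perm}(5).

Finally, suppose that $m=3$ in case (a). Applying \eqref{eq:gen} to $Y$ in place of $X$, we see that $Y_v$ is $2$-linked in $Y\cong\A_8\cong\GL(4,2)$. As $|Y_v|\geq|Y:G|=8$, this contradicts Lemma~\ref{lm:quarter} for $V=\mf_2^4$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:three}.} The arc-transitive case is Proposition~\ref{pro:known}(1). The remaining case follows from Lemma~\ref{lm:small} with $X=\Aut(\Gamma)$, and Proposition~\ref{pro:known}(2) provides the examples.\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{th:four}.} By Lemma~\ref{lm:small}, it remains to construct a connected non-normal edge-transitive tetravalent Cayley graph on $G=\A_{2^m-1}$ for each $m\geq3$. Such a graph is not $2$-arc-transitive, by Proposition~\ref{pro:known}(3).

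For $m\geq4$ we use a coset graph of the kind considered in \cite{Xia}. Let $X=\A_{2^m}$ act on the cubic graph of Proposition~\ref{pro:known}(2). Its vertex stabilizer $H$ has order $2^m$, so we may choose $x,y$ as in case (a) above. Set $g=xy$. Then $H\cap H^g=(H\cap H^x)^y$ has index $2$ in $H$. Since $g^y=g^{-1}x^2y^2$, the subgroup $\langle H,g\rangle$ is normal in $\langle H,g,y\rangle=X$, and so equals $X$. Also $HgH\neq Hg^{-1}H$, for otherwise $X$ would act faithfully on a cycle. Hence $\Cos(X,H,H\{g,g^{-1}\}H)$ is connected, tetravalent and edge-transitive. The group $G$ is regular on its vertices and is not normal in $X$.

For $m=3$, take the following elements of $\Sy_8$:
\[
a=(1\,8)(2\,7)(3\,4)(5\,6),\qquad b=(1\,4)(2\,3)(6\,7),\qquad x=(1\,5)(2\,4).
\]
Then $ab=(1\,8\,4\,2\,6\,5\,7\,3)$, so $L=\langle a,b\rangle$ is a transitive dihedral group of order $16$. Its central involution is $z=(1\,6)(2\,3)(4\,7)(5\,8)$, and $x$ interchanges $a$ and $z$. Any subgroup of $L$ properly containing $\langle a,z\rangle$ has centre $\langle z\rangle$, and so is not normalized by $x$. Thus $L\cap L^x=\langle a,z\rangle$ has index $4$ in $L$.

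Since $xb=(1\,5\,4\,3\,2)(6\,7)$, the transitive group $\langle L,x\rangle$ contains a $5$-cycle and a transposition. It is therefore primitive, and equals $\Sy_8$. So $\Cos(\Sy_8,L,LxL)$ is connected, tetravalent and arc-transitive. The stabilizer of the point $8$ in $L$ is generated by the odd permutation $b$. Hence $L\cap\A_7=1$, and as $16|\A_7|=|\Sy_8|$, the non-normal subgroup $\A_7$ is regular on the vertices.\qed

\section{Proof of Theorem~\ref{th:main}}

Fix $d\geq3$, and let $\pi$ be the set of primes not exceeding $d$. The four lemmas of this section have a common hypothesis.

\medskip
\noindent{\bf Assumption:} $\Gamma$ is a connected graph of valency at most $d$, $v\in V(\Gamma)$, and $X\leq\Aut(\Gamma)$ is edge-transitive. The subgroup $G\leq X$ is non-abelian simple and vertex-transitive, and $|G|$ is sufficiently large in terms of $d$.

\medskip
Then $X_v$ is a $\pi$-group, $G$ is not, and $X=GX_v$. So Lemma~\ref{lm:closure} applies, and we keep its notation
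\[
Y=\langle G^X\rangle,\qquad K=O_\pi(Y),\qquad T=Y/K.
\]
Since $|V(\Gamma)|=|G:G_v|$ is not a $\pi$-number, $K$ is intransitive. We first identify $T$. The use of Proposition~\ref{pro:product} to bound a vertex stabilizer is an idea of Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS}.

\begin{lemma}\label{lm:top}
Under the Assumption, either $T\cong G$, or $(T,G)\cong(\A_n,\A_{n-1})$ for a $\pi$-number $n$.
\end{lemma}

\begin{proof}
Identify $G$ with its image in $T$, and assume $G<T$. Let $\ell$ be the least prime greater than $d$. As $|T:G|$ is a $\pi$-number, $G$ contains a Sylow $\ell$-subgroup of $T$. Since $|T|$ is large, $T$ is alternating or of Lie type.

Let $T=\A_n$. Then $G$ contains an $\ell$-cycle. The simple group $G$ is faithful on each of its non-trivial orbits, so it has only one such orbit, say of length $k$. It is primitive on this orbit, because an $\ell$-cycle acts trivially on any system of blocks of size at least $2$. As $k$ is large, $G=\A_k$ by Proposition~\ref{pro:perm}(2). By St\o rmer's theorem, only finitely many pairs of consecutive integers are $\pi$-numbers. Since $|T:G|=n(n-1)\cdots(k+1)$, we obtain $k=n-1$.

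Let $T$ be of Lie type and rank $r$, and suppose first that $r$ is large in terms of $d$. Then $T$ has an alternating section of large degree, so its Sylow $\ell$-subgroups have large derived length. Simple groups of Lie type and bounded rank are linear of bounded degree, so their solvable subgroups have bounded derived length by Zassenhaus's theorem. Hence $G$ is alternating of large degree or classical of large rank, and has a section $\A_{d+2}$. Thus every prime in $\pi$ divides $|G|$, and so $|G|$ and $|T|$ have the same prime divisors. By Proposition~\ref{pro:LPS} and Zsigmondy's theorem, $|T:G|$ is divisible by a primitive prime divisor of $q^r-1$. This prime exceeds $r$, and hence $d$, a contradiction.

So $r$ is bounded in terms of $d$. The group $T$ acts faithfully and vertex-transitively on $\Gamma_K$. Fix a vertex $\alpha$ of $\Gamma_K$, and let $B$ be the set of elements of $T$ mapping $\alpha$ to itself or to a neighbour. Then $B$ generates $T$, and
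\[
|B^3|\leq(d+1)^3|T_\alpha|\leq(d+1)^3|B|.
\]
By Proposition~\ref{pro:product}, either $|T:T_\alpha|\leq(d+1)^3$, or $|T:G|\leq|T_\alpha|\leq|B|\leq(d+1)^{3/\varepsilon}$. In both cases the simple group $T$ has a proper subgroup of bounded index. This bounds $|T|$, a contradiction.
\end{proof}

Unlike in the prime valency case, $K$ is not known in advance to be solvable or semiregular. The next two lemmas will be used to show that it is both.

\begin{lemma}\label{lm:components}
Under the Assumption, let $N$ be the product of the $X$-conjugates $E_1,\ldots,E_k$ of a component of $K$. Then every prime divisor of $|v^N|$ divides $\delta(N)$.
\end{lemma}

\begin{proof}
We first show that some $E_i$ fixes a vertex. Suppose not. Set $Z=Z(N)$ and $S_i=E_iZ/Z$, so that $N/Z=S_1\times\cdots\times S_k$, with each $S_i$ isomorphic to one simple $\pi$-group $S$. For a vertex $u$, let $U_i(u)$ be the projection of $N_uZ/Z$ to $S_i$. Write $M=N_vZ/Z$, $U_i=U_i(v)$ and $I=\{i\mid U_i=S_i\}$. The group $M$ contains no $S_i$, since $E_i\leq N_vZ$ would give $E_i=E_i'\leq N_v$.

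Apply Proposition~\ref{pro:perm}(4) to the projection of $M$ to $\prod_{i\in I}S_i$. Suppose that the resulting partition has a part $\{i\}$. Then $M$ has a subgroup $J\leq S_i\times\prod_{j\notin I}U_j$ projecting onto $S_i$. The intersection $J\cap S_i$ is normal in $S_i$, and so is trivial. Hence $J\lesssim\prod_{j\notin I}U_j$, and all composition factors of $J$ have order less than $|S|$, which is absurd. So every part has size at least $2$, and
\begin{equation}\label{eq:index}
|S|^{\lceil|I|/2\rceil}\prod_{j\notin I}|S_j:U_j|
\end{equation}
divides $|N/Z:M|$. This index divides $|v^N|$, which divides $|G|$. As $|S|\geq60$ and $|S_j:U_j|\geq5$ for $j\notin I$, we get $|G|\geq5^k$.

By Lemma~\ref{lm:closure}(1) and (4), $G$ acts faithfully on $\{E_1,\ldots,E_k\}$. Thus $|G|$ divides $k!$, and $G$ has a faithful primitive action of some degree $n\leq k$. By Proposition~\ref{pro:perm}(1), $G\cong\A_n$. From $5^k\leq n!\leq2^{\binom n2}$ we get $k<\binom n2$. So by Proposition~\ref{pro:perm}(3), $N_G(E_i)$ is $\A_n$ or $\A_{n-1}$. As $n$ is large, this group is simple and is not a $\pi$-group, and so it centralizes $S_i$ by Schreier's conjecture. We may therefore identify the $S_i$ with $S$ in such a way that $G$ acts on $S^k$ by permuting coordinates.

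Since $G$ is vertex-transitive, the multiset $\{U_1(u),\ldots,U_k(u)\}$ of subgroups of $S$ does not depend on $u$. But replacing $v$ by $v^e$, where $e\in E_i$, conjugates $U_i$ by $e$ and leaves the other projections unchanged. Hence $U_i\unlhd S_i$ for all $i$, and $U_j=1$ for $j\notin I$. As $4$ divides $|S|$, the number \eqref{eq:index} is divisible by $2^k$. This gives $2^k\mid k!$, a contradiction.

Thus one $E_i$, and hence each $E_i$, fixes some vertex. Let $p$ be a prime not dividing $\delta(N)$. For every arc $(u,w)$, the index $|(E_i)_u:(E_i)_{uw}|$ divides $\delta(N)$, because $(E_i)_u\unlhd N_u$. By connectivity, $|(E_i)_u|_p$ is independent of $u$, and so equals $|E_i|_p$. Hence $N_v$ contains a Sylow $p$-subgroup of each $E_i$, and therefore one of $N$. So $p\nmid|v^N|$.
\end{proof}

\begin{lemma}\label{lm:trivial}
Under the Assumption, let $T\cong G$, and let $V$ be an irreducible $\mf_pY$-module such that $|V|$ divides $|G|$. Then $K$ acts trivially on $V$.
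\end{lemma}

\begin{proof}
Write $|V|=p^n$, and use bars for images in $\GL(V)$. Suppose $\overline K\neq1$. As $K=[K,G]$, the group $\overline K$ is not central in $\overline Y$.

Since $p^n\nmid n!$, Lemma~\ref{lm:closure}(1) shows that every action of $Y$ on at most $n$ points is trivial. By Clifford's theorem, $V$ is therefore homogeneous for every $M\unlhd\overline Y$. So $M$ has a faithful absolutely irreducible representation of degree at most $n$ in characteristic $p$. This has two consequences. First, an abelian normal subgroup of $\overline Y$ is cyclic, and hence central as $\overline Y$ is perfect. Second, if $\overline K$ has $k$ components, then the tensor decomposition of this representation of their product gives $2^k\leq n$. Then $Y$ normalizes each component, so $k=0$ by Lemma~\ref{lm:closure}(4).

Thus $F=F(\overline K)$ contains $C_{\overline K}(F)$. It follows that $F$ is not central in $\overline Y$, and so is non-abelian. The second centre $Q$ of $F$ is then a non-central normal subgroup of $\overline Y$. Hence $Q$ has class exactly $2$, and $Z(Q)\leq Z(\overline Y)$. Also $p\nmid|Q|$, since $O_p(\overline Y)=1$. A faithful irreducible character of a group $Q$ of class $2$ has degree $|Q:Z(Q)|^{1/2}$, so $|Q:Z(Q)|\leq n^2$.

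If $\overline Y$ centralized $Q/Z(Q)$, then $[Q,\overline Y,\overline Y]=1$, and the three subgroups lemma would give $[Q,\overline Y]=1$. Hence $G$ acts faithfully on $Q/Z(Q)$. A group of order $s$ has at most $s^{\log_2s}$ automorphisms, so
\[
2^n\leq|G|\leq2^{4(\log_2n)^2}.
\]
This bounds $n$, and hence $|G|$, by an absolute constant, a contradiction.
\end{proof}

The regularity of $G$ is lost in a normal quotient. We replace it by a coprimality condition, which survives in the quotients that we need.

\begin{lemma}\label{lm:normal}
Under the Assumption, let $T\cong G$, and let $\delta(X)$ be square-free and coprime to $|G_v|$. Then $G\unlhd X$ and $G_v=1$.
\end{lemma}

\begin{proof}
We use induction on $|V(\Gamma)|$, keeping $G$ and $d$ fixed. If $K=1$, then $G=Y\unlhd X$. In that case $\delta(G)$ divides both $\delta(X)$ and $|G_v|$, so $\delta(G)=1$ and $G_v=1$. Suppose for a contradiction that $K\neq1$.

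\medskip
\noindent{\bf Claim:} If $1\neq N\leq K$ and $N\unlhd X$, then some prime divisor of $|v^N|$ does not divide $\delta(N)$.

Suppose not, and let $\overline X$ be the group induced by $X$ on $\Gamma_N$. The group $G$ acts faithfully and vertex-transitively on $\Gamma_N$, with stabilizer of order $|G_v||v^N|$. As $\delta(X)$ is square-free, this order is coprime to $\delta(X)/\delta(N)$. By Proposition~\ref{pro:quotient}, it is therefore coprime to $\delta(\overline X)$, and $\delta(\overline X)$ is square-free. By Lemma~\ref{lm:closure}(2), the composition factor of $\overline X$ that is not a $\pi$-group is again $T\cong G$. Induction gives $|G_v||v^N|=1$, contrary to $N\neq1$. The claim follows.

\medskip
By the claim and Lemma~\ref{lm:components}, $K$ has no component. For each prime $p$, the claim also gives $\delta(O_p(K))=1$. Thus $O_p(K)$ is semiregular, and its order divides $|G|$. By Lemma~\ref{lm:trivial}, $K$ centralizes every chief factor of $Y$ in $F(K)$. So $F(K)$ lies in some term $Z_j(K)$ of the upper central series. The term $\gamma_j(K)$ of the lower central series centralizes $Z_j(K)$, whence
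\[
\gamma_j(K)\leq C_K(F(K))\leq F(K)\leq Z_j(K).
\]
Therefore $K$ is nilpotent.

Let $p$ be a prime divisor of $|K|$. Since $K=[K,G]$, the group $G$ acts non-trivially on $O_p(K)$, and hence on some chief factor $V$ of $X$ in $O_p(K)$. As $|V|$ divides $|G|$, Proposition~\ref{pro:oneprime} shows that $p$ is unique. So $K$ is a semiregular $p$-group.

Set $H=Y_v$. Since $C_Y(V)\leq K$ and $K_v=1$, the group $H$ is faithful on $V$. Moreover, $|H|=|K||G_v|$, and so
\begin{equation}\label{eq:large}
|H|_p\geq|K|\geq|V|.
\end{equation}
The number $\delta(Y)$ is greater than $1$ and divides both $\delta(X)$ and $|K||G_v|$. Hence $\delta(Y)=p$. Since $X_v$ normalizes $H$, it follows that $H$ is $p$-linked in $X$. By \eqref{eq:large} and Lemma~\ref{lm:module}, $O_p(H)=1$.

The group $Y=GH$ acts faithfully on the $|K|$ cosets of $G$, and $H$ is transitive on them. So every non-trivial normal subgroup of $H$ has order divisible by $p$. It follows that $F(H)=1$. Thus $\soc(H)=S_1\times\cdots\times S_k$, where the $S_i$ are non-abelian simple groups of order divisible by $p$, and $H\lesssim\Aut(\soc(H))$.

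By connectivity, each $S_i$ fixes some vertex $u$ and moves some neighbour $w$ of $u$. It then acts faithfully on the orbit $w^{Y_u}$, which has length $p$. Hence $p\geq5$, $|S_i|_p=p$, and $S_i$ has a subgroup of index $p$. By the remark after Proposition~\ref{pro:Gur}, $|\Aut(S_i)|_p=p$, and so
\[
|H|_p\leq p^k(k!)_p<p^{2k}.
\]
On the other hand, $H$ contains $\mz_2^{2k}$, which is faithful and diagonalizable on $V$. Thus $|V|\geq p^{2k}$, contradicting \eqref{eq:large}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.} (1) The case $d=4$ follows from Theorem~\ref{th:four} and Proposition~\ref{pro:known}(3). Let $d$ be square-free and $X=\Aut(\Gamma)$, and choose $c(d)$ so that the Assumption holds for $|G|>c(d)$. Then $\delta(X)\in\{d,d/2\}$ is square-free, and $G_v=1$. If $T\cong G$, then $\Gamma$ is normal by Lemma~\ref{lm:normal}. Otherwise Lemma~\ref{lm:top} gives the second alternative.

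(2) The examples are lexicographic products with an edgeless graph; compare \cite{ZFYZ} for $d=8$. Write $d=p^2k$ with $p$ prime, and set $n=pk$. Since $d\neq4$, we have $n\geq3$. Take $\zeta\in\mf_\ell^\times$ of order $2n$, so that $\lambda=\zeta+\zeta^{-1}\neq0$. Let $t$ and $h$ be the images in $G=\PSL(2,\ell)$ of
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}0&-1\\1&\lambda\end{pmatrix}.
\]
They have orders $2$ and $n$. The element $t^{-1}h$ and its conjugate under $t$ are non-trivial upper and lower unitriangular matrices, so $G=\langle h,t\rangle$. The subgroup $\langle h\rangle\cap\langle h\rangle^t$ is normalized by $h$ and $t$, and so is trivial. Hence
\[
S=\{h^ith^j\mid i,j\in\mz_n,\ i+j\equiv0\!\!\pmod k\}
\]
is an inverse-closed subset of $G\setminus\{1\}$ of size $n^2/k=d$. As $t\in S$ and $S^h=S$, the subgroup $\langle S\rangle$ is normal in $G$. So $\Gamma=\Cay(G,S)$ is connected.

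Let $P=\langle h^k\rangle$, a group of order $p$. Since $SP=S$, all vertices in a coset $Pg$ have the same neighbourhood $Sg$. Therefore every transposition of two vertices in such a coset is an automorphism of $\Gamma$. The set $S$ is the union of the cosets $Pt^{h^j}$, and conjugation by $h$ permutes these cosets transitively. Thus the stabilizer of the vertex $1$ is transitive on $S$, and $\Gamma$ is arc-transitive. This stabilizer contains a transposition, which fixes more than half of $G$ and so does not lie in $\Aut(G)$. Hence $\Gamma$ is not normal.\qed

\medskip
\noindent{\bf Remark:} The proof of part (1) for square-free $d$ uses only that $\delta(\Aut(\Gamma))$ is square-free. Its conclusion therefore also holds when $d/2$ is a square-free integer and $\Gamma$ is edge-transitive but not arc-transitive.

\end{document}
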